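\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}

\title{Return domains, mixing, and Cantor attractors for interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove that a Cantor attractor of a $C^3$ interval map with non-flat critical points never carries a mixing measure. There is no restriction on the number or the orders of the critical points, or on the combinatorics. By comparing the probabilities that an orbit stays near the attractor at different scales, we find arbitrarily small nice intervals with boundedly many return domains meeting the attractor. It follows that the attractor has finitely many ergodic measures, each of finite rank and partially rigid. As a second application, we answer a problem of Li and Shen in the negative: for every critical order there is a non-renormalizable unimodal map with recurrent critical point and no wild attractor in which every nice interval has at most four children. Finally, we exhibit polynomials whose wild attractors are topologically mixing.
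\end{abstract}

\tableofcontents

\section{Introduction}

We study which dynamics can occur on a Cantor attractor of a smooth interval map, and which combinatorial conditions force such an attractor to exist. Attractors are understood in the sense of Milnor \cite{Milnor}, so that their basins have positive Lebesgue measure. A Cantor attractor is either solenoidal, in which case it is an adding machine, or wild. The first wild attractors were found by Bruin, Keller, Nowicki, and van Strien \cite{BKNS} among Fibonacci maps of large critical order. Bruin \cite{Bruin} extended their theorem to a class of Fibonacci-like maps, and Ji \cite{Ji} has recently obtained a bimodal example containing both critical points.

Wild attractors are known to display a range of ergodic behavior. Bruin, Keller, and St.~Pierre \cite{BKP} constructed some that factor onto irrational rotations and one that is weakly mixing, while an example of Li and Shen \cite{LiShen} is an adding machine. In the other direction, Blokh and Lyubich \cite{BL} showed that a unimodal Cantor attractor has zero entropy and a persistently recurrent critical point; see \cite{BM} for several critical points. Li and Shen \cite{LiShen} sharpened the first statement to the bound $O(n\log n)$ on the topological complexity. These results do not decide whether a Cantor attractor can be mixing, since Creutz \cite{Creutz} has constructed mixing subshifts whose complexity is below any prescribed superlinear function. To our knowledge, the question has remained open even for unimodal maps.

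The main purpose of this paper is to settle it for any number of critical points. Our first main result says that every Cantor attractor meets arbitrarily small nice intervals which, together with their return domains, have a bounded number of return domains meeting the attractor; see Theorem~\ref{thm:bounded}. We deduce that every ergodic measure on the attractor is partially rigid, and hence not mixing; see Theorem~\ref{thm:measures} and Corollary~\ref{cor:nomixing}. We also find that these measures have finite rank and are finite in number. Finite rank alone would not exclude mixing \cite{Ornstein}. The assumption on the basin is essential, as the invariant measures of a minimal postcritical set can form any metrizable Choquet simplex \cite{CRL}. Unique ergodicity of unimodal postcritical sets is studied in \cite{BSS}, and is quoted from there for wild attractors in \cite[Section~2.2]{BJ}. We do not use it, and our finiteness statement is of interest mainly for several critical points.

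A second application concerns sufficient conditions for a wild attractor. Li and Shen obtained their estimate by counting the children of nice intervals, and in \cite[Section~2.2]{LiShen} they posed a converse problem. Given $N\geq2$, does every unimodal map of sufficiently large critical order, in which each nice interval has at most $N$ children, have a wild attractor? They noted that Bruin's condition excludes saddle-node returns, although these did not appear to be an obstruction. In Section~\ref{sec:children} we use saddle-node returns to show that the answer is negative for every $N\geq4$, even for non-renormalizable maps with a minimal Cantor postcritical set; see Theorem~\ref{thm:children}. The values $N=2,3$ are not covered by our construction.

Finally, we show that the obstruction to mixing has no topological counterpart. In Section~\ref{sec:topmix} we combine Bruin's theorem with a theorem of Kenyon, Sadun, and Solomyak \cite{KSaSo} to obtain polynomials with topologically mixing wild attractors; see Theorem~\ref{thm:topmix}.

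The tool behind the first two applications is Proposition~\ref{prop:comparison}. It is a last-exit decomposition, in the spirit of the random walk arguments of \cite{BKNS,Bruin}. The closest earlier argument is that of Li and Shen \cite{LiShen}, who follow the density of escaping points under unimodal pullbacks and use the principle that many children create Koebe space. We use that principle too, but the set whose density we follow changes with the scale. We also need a variant of a construction of Kozlovski, Shen, and van Strien \cite{KSvS}, for which we give a short proof, and the real bounds of van Strien and Vargas \cite{vSV}. The last section lists some questions that remain.

\section{Preliminaries}

\subsection{Interval maps and Cantor attractors}

Throughout the paper, $f$ is a $C^1$ map of a compact interval $\II$ into itself with $b<\infty$ critical points. We assume that $f$ is \emph{$C^3$ with non-flat critical points}. That is, $f$ is $C^3$ away from its critical points, and near each critical point $c$ we have $|f(x)-f(c)|=|\phi(x)|^{\ell}$, where $\phi$ is a $C^3$ diffeomorphism and $\ell>1$ is the \emph{order} of $c$. Inflection points are allowed. After enlarging $\II$, we may assume that $f(\partial\II)\subset\partial\II$. Lebesgue measure is denoted by $|\cdot|$.

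\begin{definition}
A \emph{Cantor attractor} of $f$ is a minimal Cantor set $\cA$ whose basin $\{x:\omega(x)\subset\cA\}$ has positive Lebesgue measure. It is \emph{wild} if it is not the intersection of a nested sequence of cycles of intervals.
\end{definition}

Every Milnor attractor of $f$ which is a Cantor set is minimal and contains a critical point; see \cite{BL,vSV} and \cite[Section~2.2]{BJ}. Thus this definition agrees with the usual one. By minimality, $\omega(x)=\cA$ for every $x$ in the basin. Until the end of Section~\ref{sec:bounded} we fix a Cantor attractor $\cA$, and constants may depend on $f$ and $\cA$.

The map $f$ has no wandering intervals, and the periods of its non-repelling periodic points are bounded; see \cite[Chapter~IV]{dMvS} and \cite{vSV}. We use two consequences. The first is the contraction principle, in the form given in \cite[Section~2.2]{BJ}: for every $\eps>0$ there is $\eta>0$ such that, if an interval $T$ meets $\cA$ and $|T|<\eta$, then all components of all sets $f^{-s}(T)$ are shorter than $\eps$. The second is that $\cA$ has positive distance from the parabolic periodic points and from the immediate basins of periodic attractors. Indeed, these points and the endpoints of the components of these basins lie in a compact set of the form $\{f^m=f^{2m}\}$, which misses $\cA$.

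Fix $\eps_0>0$ so small that
\[
\cN=\{x:\operatorname{dist}(x,\cA)<2\eps_0\}
\]
has positive distance from $\partial\II$, from the parabolic periodic points, from the immediate basins, and from the critical points outside $\cA$. We also require that an interval of length $\eps_0$ contains at most one critical point, and that the local form above is valid on it if it contains one.

\subsection{Nice intervals and pullbacks}

An open interval $T$ is \emph{nice} if $f^n(\partial T)\cap T=\emptyset$ for all $n\geq1$. A \emph{pullback} of $T$ with \emph{time} $s\geq0$ is a component $W$ of $f^{-s}(T)$; we write $(W,s)$ when the time matters. Its \emph{chain} is the sequence $W_0=W,W_1,\ldots,W_s=T$, where $W_j$ is the component of $f^{-(s-j)}(T)$ containing $f^j(W)$. Its \emph{order} is the number of $j<s$ for which $W_j$ contains a critical point.

If $r\geq1$ is minimal with $f^r(x)\in T$, then the pullback $(V,r)$ containing $x$ is called an \emph{entry domain} of $T$. It is a \emph{return domain} if $x\in T$. We recall the standard properties of these intervals.

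\begin{lemma}\label{lem:nice}
Let $T$ be a nice interval.
\begin{enumerate}
\item If two pullbacks $(W,s)$ and $(W',s')$ intersect and $s\leq s'$, then $W'\subset W$. Every pullback is nice. A pullback of a pullback is a pullback of $T$, and times and orders add.
\item Two entry domains are either disjoint, or equal and of the same time. Every entry domain has order at most $b$.
\item If $(W,s)$ is a pullback and $j<s$, then $W_j$ is either disjoint from $T$ or contained in a return domain. Hence, before time $s$, all points of $W$ visit $T$ at the same times and in the same return domains.
\end{enumerate}
\end{lemma}

\begin{proof}
A boundary point of $W$ is in $\partial T$ at time $s$ and never enters $T$ afterwards. This gives the first two claims in (1), and the third is immediate. Let $(V,r)$ be the entry domain of $x$ and let $0<j<r$. If $V_j$ met $T$, then it would lie in $T$ by (1), contrary to the choice of $r$. Thus all points of $V$ have entry time $r$. The intervals $V_0,\ldots,V_{r-1}$ are entry domains with distinct times, so they are disjoint. This proves (2). For (3), apply (1) to $W_j$ and the return domain of a point of $W_j\cap T$.
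\end{proof}

\begin{definition}
A nice interval $T$ is \emph{admissible} if it meets $\cA$ and all its pullbacks are shorter than $\eps_0$. We denote by $M(T)$ the number of return domains of $T$ that meet $\cA$, and by $T^\flat$ their union. A pullback is \emph{local} if all intervals of its chain lie in $\cN$.
\end{definition}

There are arbitrarily short admissible intervals. To see this, take a point accumulated by $\cA$ from both sides. Since recurrent points are limits of periodic points \cite{CH}, there are periodic points close to it on both sides. The component containing it of the complement of their two orbits is nice, and the contraction principle applies.

Let $T$ be admissible. A pullback of $T$ that meets $\cA$ is admissible and local. By minimality, $\partial T$ misses $\cA$ and $\cA\cap T\subset T^\flat$. Therefore $M(T)$ is finite, and the compact set $\overline T\setminus T^\flat$ misses $\cA$.

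\begin{lemma}\label{lem:nesting}
Let $T$ be admissible, and let $(P,p)$ and $(P',p')$ be pullbacks of $T$ containing a point $x$. If $p<p'$ and $f^p(x)\in T^\flat$, then
\[
P'\subset P\cap f^{-p}(T^\flat).
\]
In particular, $P^\flat\subset P\cap f^{-p}(T^\flat)$ for every pullback $(P,p)$ that meets $\cA$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nice}, $P'\subset P$ and $f^p(P')$ lies in the return domain containing $f^p(x)$. For the last claim, take for $P'$ a return domain of $P$ and for $x$ a point of $P'\cap\cA$.
\end{proof}

\subsection{Koebe space}

An interval $J\subset T$ is \emph{$\delta$-well inside} $T$ if $T\setminus J$ has two components, both of length at least $\delta|J|$. We use the following special cases of Theorems A, C(1) and C(2) of \cite{vSV}, with the correction in the erratum. The first is also recalled in \cite[Section~3]{CST} and the second in \cite[Section~2.3]{BJ}.

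\begin{theorem}\cite{vSV}\label{thm:vsv}
If $\eps_0$ is small enough, then the following hold.
\begin{enumerate}
\item There is $\xi_0>0$ with the following property. Let $I^0$ be admissible, let $a\in\cA\cap I^0$, and let $I^{n+1}$ be the return domain of $I^n$ containing $a$. If the first return of $a$ to $I^n$ misses $I^{n+1}$ for infinitely many $n$, then $I^{n+1}$ is $\xi_0$-well inside $I^n$ for some $n$.
\item For every $\xi>0$ there is $\xi'>0$ with the following property. If $J\subset I$ are admissible and $J$ is $\xi$-well inside $I$, then every pullback of $J$ that meets $I$ is $\xi'$-well inside $I$.
\item For every $\xi>0$ there is $C$ with the following property. Suppose that $f^m|_W$ is a diffeomorphism, that $f^j(W)\subset\cN$ for $0\leq j\leq m$, and that $f^m(J)$ is $\xi$-well inside $f^m(W)$, where $J\subset W$. Then $|Df^m(x)|\leq C|Df^m(y)|$ for all $x,y\in J$.
\end{enumerate}
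\end{theorem}

The next lemma is a standard consequence.

\begin{lemma}\label{lem:koebe}
For every $n$ there is a positive function $\Delta_n$, with $\Delta_n(\delta)\to\infty$ as $\delta\to\infty$, such that the following holds. Let $(W,s)$ be a local pullback of order at most $n$ of an admissible interval $T$, and let $J$ be $\delta$-well inside $T$. Then $W\cap f^{-s}(J)$ has at most $2^n$ components, each of which is $\Delta_n(\delta)$-well inside $W$.
\end{lemma}

\begin{proof}
The chain splits into at most $n+1$ diffeomorphisms and at most $n$ single steps through a critical point, so it suffices to treat these two cases. For a diffeomorphism, enlarge $J$ by $\delta|J|/2$ on each side and apply Theorem~\ref{thm:vsv}(3) with $\xi=\delta/(2+2\delta)$. The preimage of $J$ is then $\delta/(2C)$-well inside the domain, and $C$ can be taken independent of $\delta\geq1$.

Now let $s=1$ and let $W$ contain a critical point $c$ of order $\ell$. Let $J'$ be one of the at most two components of $W\cap f^{-1}(J)$, let $L$ be a component of $W\setminus J'$, and put $\lambda=|L|/|J'|$. Since $f(\partial W)\subset\partial T$, we have $|f(L)|\geq\delta|f(J')|$. Put $D=\sup_{x\in J'}|x-c|\geq|J'|/2$. Non-flatness gives
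\[
|f(J')|\geq C_1^{-1}|J'|D^{\ell-1}
\qquad\text{and}\qquad
|f(L)|\leq C_1|L|(D+|L|)^{\ell-1}.
\]
Hence $\delta\leq C_1^2\lambda(1+2\lambda)^{\ell-1}$, which bounds $\lambda$ from below as required.
\end{proof}

\begin{definition}
Let $k\in\N$. A subset of an interval $T$ is \emph{$k$-thin} in $T$ if it is covered by at most $k$ intervals, each $1/k$-well inside $T$. An admissible interval $T$ is \emph{$k$-free} if $T^\flat$ is $k$-thin in $T$, and \emph{free} if it is $k$-free for some $k$.
\end{definition}

\begin{lemma}\label{lem:thin}
There are constants $\Phi(k,n)\geq k$, $\theta(k)\in(0,1)$ and $\gamma(k)>0$ with the following properties.
\begin{enumerate}
\item Let $(W,s)$ be a local pullback of order at most $n$ of an admissible interval $T$. If $Z$ is $k$-thin in $T$, then $W\cap f^{-s}(Z)$ is $\Phi(k,n)$-thin in $W$. If $T$ is $k$-free and $W$ meets $\cA$, then $W$ is $\Phi(k,n)$-free.
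\item If a measurable set $Z$ is $k$-thin in $T$, then $|Z|\leq\theta(k)|T|$, and every interval contained in $Z$ is $\gamma(k)$-well inside $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemmas~\ref{lem:koebe} and \ref{lem:nesting}. For (2), rescale $T$ to $(0,1)$ and consider the measure $dm=dx/(x(1-x))$. If $L$ and $R$ are the components of $T\setminus J$, then
\[
m(J)=\log(1+|J|/|L|)+\log(1+|J|/|R|).
\]
Thus $m(Z)\leq H:=2k\log(1+k)$, and we may take $\gamma(k)=e^{-H}$. Let $T^*$ be the interval centered at $1/2$ with $m(T^*)=H+1$. Then $m(T^*\setminus Z)\geq1$, and the density of $m$ on $T^*$ is bounded in terms of $k$. Hence $|T\setminus Z|$ is bounded below in terms of $k$.
\end{proof}

\subsection{Rank and rigidity}

An invariant probability measure $\mu$ is \emph{mixing} if $\mu(E\cap f^{-n}E')\to\mu(E)\mu(E')$ for all Borel sets $E,E'$. It is \emph{$\kappa$-partially rigid}, where $\kappa>0$, if there are integers $q_n\to\infty$ such that
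\[
\liminf_{n\to\infty}\mu(E\cap f^{-q_n}E)\geq\kappa\mu(E)
\]
for every Borel set $E$. An invertible system has \emph{rank at most $K$} if there is a sequence of families of at most $K$ disjoint Rokhlin towers such that every measurable set is approximated in measure by unions of levels of the $n$-th family as $n\to\infty$.

\section{Comparing survival densities}\label{sec:survival}

In this section we attach to each admissible interval the probability that an orbit never leaves the towers over its return domains meeting $\cA$. We then show that this probability increases by a large factor along any long nested sequence of pullbacks of bounded order.

\begin{definition}
Let $T$ be admissible. Put
\[
X(T)=\{x\in T:\ \omega(x)=\cA,\ \text{and } f^n(x)\in T^\flat \text{ whenever } n\geq0 \text{ and } f^n(x)\in T\}.
\]
A local pullback $(W,s)$ of $T$ is \emph{simple} if there is $0\leq t<s$ such that $W_0,\ldots,W_{t-1}$ contain no critical point and $(W_t,s-t)$ is an entry domain of $T$. Taking suprema over all simple pullbacks, we set
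\[
e(T)=\sup_{(W,s)}\frac{|W\cap f^{-s}(X(T))|}{|W|}
\qquad\text{and}\qquad
d(T)=\sup_{(W,s)}\frac{|W\cap f^{-s}(T^\flat)|}{|W|}.
\]
We call $e(T)$ the \emph{survival density} of $T$.
\end{definition}

A simple pullback has order at most $b$. The orbit of a point of $X(T)$ runs through the chains of return domains meeting $\cA$, so it stays within distance $\eps_0$ of $\cA$. The next lemma is the only place where we use the measure of the basin.

\begin{lemma}\label{lem:positive}
For every admissible interval $T$ we have $0<e(T)\leq1$.
\end{lemma}

\begin{proof}
A point of the basin visits $T$ infinitely often and $\overline T\setminus T^\flat$ finitely often. Hence the basin is contained in $\bigcup_nf^{-n}(X(T))$. Preimages of null sets under $f$ are null, so $|X(T)|>0$. Choose a return domain $(V,r)$ in $T^\flat$ with $|V\cap X(T)|>0$. It is a simple pullback, and $V\cap X(T)\subset f^{-r}(X(T))$.
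\end{proof}

\begin{proposition}\label{prop:comparison}
Let $T$ be $k$-free. Let $(J_1,s_1),\ldots,(J_N,s_N)$ be pullbacks of $T$ of order at most $n$ which contain a common point of $\cA\cap T$, where $0<s_1<\cdots<s_N$. Then, with $\theta=\theta(\Phi(k,n+b))$,
\[
e(T)\leq\frac{\theta^{N-1}}{1-\theta}\,d(T)\,e(J_N).
\]
\end{proposition}

\begin{proof}
Note that $T\supset J_1\supset\cdots\supset J_N$. Fix a simple pullback $(W,s)$ of $T$, let $t$ be as in the definition, and put $Z=W\cap f^{-s}(X(T))$.

Consider a pullback $(P,p)$ of $T$ with $p\geq s$ that contains a point $x\in Z$. It is local, because up to time $s$ its chain lies in the chain of $W$, and from then on the orbit of $x$ is within $\eps_0$ of $\cA$. Moreover, $f^p(x)\in T^\flat$. By Lemma~\ref{lem:nesting}, every pullback of $T$ of larger time that contains a point of $Z\cap P$ lies in $P\cap f^{-p}(T^\flat)$. If $P$ has order at most $n+b$, then Lemma~\ref{lem:thin} gives
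\begin{equation}\label{eq:loss}
|P\cap f^{-p}(T^\flat)|\leq\theta|P|.
\end{equation}

We first estimate the probability of reaching $J_N$. For $x\in Z$, let $\tau_i(x)$ be the least integer $\tau>t$ with $f^\tau(x)\in J_i$, and let $P_i(x)$ be the pullback of $J_i$ with time $\tau_i(x)$ containing $x$. Then $s\leq\tau_1(x)\leq\cdots\leq\tau_N(x)$. Up to time $s$ the chain of $P_i(x)$ lies in that of $W$, and its $t$-th interval is an entry domain of $J_i$. Hence $P_i(x)$ is a simple pullback of $J_i$. Since $f^t$ is injective on $W$, for fixed $i$ two of these intervals are either disjoint, or equal and of the same time.

As a pullback of $T$, the interval $P_i(x)$ has order at most $n+b$. Its time $\tau_i(x)+s_i$ exceeds $s$ and increases strictly with $i$. Put $\Omega_i=\bigcup_{x\in Z}P_i(x)$. Then $\Omega_1\subset W\cap f^{-s}(T^\flat)$, and applying \eqref{eq:loss} in each $P_i(x)$ gives $|\Omega_{i+1}|\leq\theta|\Omega_i|$. Therefore
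\begin{equation}\label{eq:reach}
|\Omega_N|\leq\theta^{N-1}d(T)|W|.
\end{equation}

Now write $J=J_N$, and fix one of the intervals $P=P_N(x)$, with time $\tau$ as a pullback of $J$. For $x\in Z\cap P$, call $j\geq\tau$ an \emph{exit time} of $x$ if $f^j(x)\in J\setminus J^\flat$. Since $\omega(x)=\cA$, the point $x$ visits $J$ infinitely often and has finitely many exit times. Put $U^0(x)=P$. If $x$ has an $m$-th exit time $j$, let $u>j$ be the time of its next visit to $J$, and let $U^m(x)$ be the pullback of $J$ with time $u$ containing $x$.

We claim that $U^m(x)$ is a simple pullback of $J$. For $m=0$ this was shown above. For $m\geq1$, the $j$-th interval of its chain is a return domain of $J$ that misses $\cA$. Since $\cA$ is invariant, the earlier intervals also miss $\cA$. They lie in $\cN$, so they contain no critical point, and the claim follows.

By Lemma~\ref{lem:nice}(3), all points of $Z\cap U^m(x)$ have the same first $m$ exit times and the same next visit to $J$. Thus, for fixed $m$, two of the intervals $U^m(x)$ are either disjoint, or equal and of the same time. Let $\Lambda_m$ be their union. As pullbacks of $T$, the intervals $U^m(x)$ have order at most $n+b$, and their times increase strictly with $m$. Hence \eqref{eq:loss} gives $|\Lambda_m|\leq\theta^m|P|$.

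If $x$ has exactly $m$ exit times and $u$ is the time of $U^m(x)$ as a pullback of $J$, then $f^u(x)\in X(J)$. By the definition of $e(J)$, the set of these points has measure at most $e(J)|\Lambda_m|$. Summing over $m$, we obtain
\[
|Z\cap P|\leq\frac{e(J)}{1-\theta}\,|P|.
\]
We now sum over $P$, use \eqref{eq:reach}, and take the supremum over $(W,s)$.
\end{proof}

As a first consequence we recover persistent recurrence \cite{BL,BM} in the form that we need.

\begin{corollary}\label{cor:persistent}
Let $T$ be free and let $n\geq0$. Then the pullbacks of $T$ that meet $\cA$ and have order at most $n$ have bounded times.
\end{corollary}

\begin{proof}
Fix $a\in\cA\cap T$. If $(W,s)$ is such a pullback, then the entry domain of $W$ containing $a$ is a pullback of $T$ of order at most $n+b$ and of time greater than $s$. If the times were unbounded, then Proposition~\ref{prop:comparison} would apply with every $N$ and a fixed $\theta$. This would give $e(T)=0$, contrary to Lemma~\ref{lem:positive}.
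\end{proof}

\section{Bounding the number of return domains}\label{sec:bounded}

The constant of freeness deteriorates under pullback. In order to iterate Proposition~\ref{prop:comparison}, we must restore it by a further pullback of bounded order. The first step is a variant of the construction behind the enhanced nest in \cite[Section~8]{KSvS}.

\begin{lemma}\label{lem:single}
Let $J$ be free. Then there are a pullback $(W,s)$ of $J$ of order at most $2b$ that meets $\cA$ and a return domain $V$ of $J$ such that $f^s(W\cap\cA)\subset V$.
\end{lemma}

\begin{proof}
Among the pullbacks of $J$ that meet $\cA$ and have order at most $2b$, choose $(W,s)$ with the largest time. This is possible by Corollary~\ref{cor:persistent}. Suppose that there are $y_1,y_2\in W\cap\cA$ such that $f^s(y_1)$ and $f^s(y_2)$ lie in distinct return domains $(V^1,r_1)$ and $(V^2,r_2)$. Let $(W^i,s+r_i)$ be the pullback of $J$ containing $y_i$.

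For $j<s$, the intervals $W^1_j$ and $W^2_j$ are disjoint subintervals of $W_j$, and $W_j$ contains at most one critical point. Hence there is $i\in\{1,2\}$ such that at most $b$ of the intervals $W^i_0,\ldots,W^i_{s-1}$ contain a critical point. The rest of the chain of $W^i$ is the chain of $V^i$, which has order at most $b$. Thus $W^i$ has order at most $2b$, contrary to the choice of $s$.
\end{proof}

The first paragraph of the next proof follows the unimodal argument in \cite[Section~3.1]{LiShen}. Recall the constant $\xi_0$ from Theorem~\ref{thm:vsv}.

\begin{lemma}\label{lem:restore}
There is $k_0\in\N$ with the following property. Let $I$ be admissible, let $a\in\cA\cap I$, and let $(J,s)$ be a pullback of $I$ of order at most $2b$ containing $a$. Suppose that $J$ is $\xi_0$-well inside $I$, and that every return domain of $J$ has time at least $s$. Then $J$ has a $k_0$-free pullback containing $a$, of positive time and of order at most $3b$.
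\end{lemma}

\begin{proof}
Let $(V,r)$ be a return domain of $J$. Since $r\geq s$, the interval $V_s$ of its chain is defined. It is a pullback of $J$ that meets $I$, so by Theorem~\ref{thm:vsv}(2) it is $\xi'$-well inside $I$, where $\xi'$ depends only on $\xi_0$. As $V\subset J\cap f^{-s}(V_s)$, Lemma~\ref{lem:thin} shows that $V$ is $k_1$-thin in $J$, for a constant $k_1$ independent of $I$, $J$ and $V$. Since $M(J)$ is finite, $J$ is free.

Take $W$ and $V$ from Lemma~\ref{lem:single}, and let $T$ be the entry domain of $W$ containing $a$. Then $T$ is a pullback of $J$ of order at most $3b$ and of some time $p\geq1$, and $f^p(T\cap\cA)\subset V$. By Lemma~\ref{lem:nice}(3), $f^p$ maps each return domain of $T$ into a return domain of $J$. Therefore $T^\flat\subset T\cap f^{-p}(V)$, and we may take $k_0=\Phi(k_1,3b)$.
\end{proof}

\begin{theorem}\label{thm:bounded}
Let $f$ be a $C^3$ interval map with non-flat critical points, and let $\cA$ be a Cantor attractor of $f$. Then there is $K\in\N$ such that $\cA$ meets arbitrarily short nice intervals $T$ with
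\begin{equation}\label{eq:bounded}
M(T)\leq K\quad\text{and}\quad M(V)\leq K\ \text{ for every return domain $V$ of $T$ that meets }\cA.
\end{equation}
\end{theorem}

\begin{proof}
Put $k_2=\Phi(k_0,b)$, $\gamma=\gamma(\Phi(k_2,2b))$ and $\theta=\theta(\Phi(k_0,7b))$. Choose $K$ such that
\[
K\gamma\geq\xi_0\qquad\text{and}\qquad\frac{\theta^K}{1-\theta}\leq\frac12.
\]
We claim that if $T$ is $k_0$-free and does not satisfy \eqref{eq:bounded}, then there is a $k_0$-free interval $T'\subset T$ with $e(T')\geq2e(T)$.

Let $I$ be either $T$ or a return domain of $T$ meeting $\cA$, chosen so that $M:=M(I)>K$. Then $I$ is $k_2$-free. Fix $a\in\cA\cap I$. The orbit of $a$ visits every return domain of $I$ that meets $\cA$. Number these domains $(V^1,r_1),\ldots,(V^M,r_M)$ so that the times of the first visits satisfy $0=t_1<t_2<\cdots<t_M$. Put $s_i=t_i+r_i$, so that $s_i\leq t_{i+1}<s_{i+1}$, and let $(J_i,s_i)$ be the pullback of $I$ containing $a$. Then $J_1=V^1$, and $J_i$ is an entry domain of $V^i$ for $i>1$. Hence each $J_i$ has order at most $2b$.

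Set $(J_0,s_0)=(I,0)$. By Lemma~\ref{lem:nesting} we have $J_{i+1}\subset J_i\cap f^{-s_i}(I^\flat)$, so $J_{i+1}$ is $\gamma$-well inside $J_i$ by Lemma~\ref{lem:thin}. It follows that $J_M$ is $M\gamma$-well inside $I$, and $M\gamma\geq\xi_0$.

Next we check that no point of $J_M$ returns to $J_M$ before time $s_M$. By Lemma~\ref{lem:nice}(3), every point of $J_M$ first visits $V^M$ at time $t_M$, and its next visit to $I$ is at time $s_M$. Suppose that $y$ and $f^j(y)$ belong to $J_M$, with $0<j<s_M$. Then $j\leq t_M$, and the point $f^j(y)\in J_M$ visits $V^M$ at time $t_M-j<t_M$. This is a contradiction.

Lemma~\ref{lem:restore} now gives a $k_0$-free pullback $T'\ni a$ of $J_M$. The $M+1$ intervals $J_1,\ldots,J_M,T'$ are pullbacks of $T$ of order at most $b+2b+3b=6b$. They contain $a$, and their times are positive and strictly increasing. By Proposition~\ref{prop:comparison},
\[
e(T)\leq\frac{\theta^M}{1-\theta}\,e(T')\leq\frac12\,e(T'),
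\]
which proves the claim. By Lemma~\ref{lem:positive}, the claim can be applied only finitely many times in succession. Thus every $k_0$-free interval contains an admissible interval satisfying \eqref{eq:bounded}.

Finally, let $I^0$ be an arbitrarily short admissible interval, and let $a$ and $I^n$ be as in Theorem~\ref{thm:vsv}(1). Suppose that some $I^{n+1}$ is $\xi_0$-well inside $I^n$. A point of $I^{n+1}$ cannot return to $I^{n+1}$ before it returns to $I^n$. Hence Lemma~\ref{lem:restore} gives a $k_0$-free interval inside $I^0$, and we are done.

Otherwise there is $n_0$ such that the first return of $a$ to $I^n$ lies in $I^{n+1}$ for all $n\geq n_0$. These returns then have a common time $r$, and $f^r(I^{n+1})\subset I^n$. Consequently $f^{jr}(a)\in I^{n+1}$ for all $j\geq0$ and $n\geq n_0$, and these are all the visits of $a$ to $I^n$. Since the orbit of $a$ is dense in $\cA$, we get $M(I^n)=1$ for all $n\geq n_0$. Thus $I^{n_0}$ satisfies \eqref{eq:bounded}.
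\end{proof}

\subsection{Invariant measures on Cantor attractors}

The first bound in \eqref{eq:bounded} produces a tower of definite measure, and the second makes a definite part of this tower return at a single time. The passage from such towers to partial rigidity is classical; compare \cite{Katok,BKMS}.

\begin{theorem}\label{thm:measures}
Let $f$, $\cA$ and $K$ be as in Theorem~\ref{thm:bounded}. Then $\cA$ carries at most $K$ ergodic invariant probability measures. Each of them is $K^{-2}$-partially rigid and has a natural extension of rank at most $K$.
\end{theorem}

\begin{proof}
Choose admissible intervals $T_n$ satisfying \eqref{eq:bounded} with $|T_n|\to0$. Let $\eps_n$ be the supremum of the lengths of the pullbacks of $T_n$, and let $h_n$ be the least return time of a point of $\cA\cap T_n$. Then $\eps_n\to0$ by the contraction principle. Also $h_n\to\infty$, because $\cA$ is compact and contains no periodic point.

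Let $(\hat\cA,\hat f)$ be the inverse limit of $(\cA,f)$, with projection $\pi:\hat\cA\to\cA$, and let $\hat\mu$ denote the lift of an invariant measure $\mu$. Entry times from $\cA$ to $T_n$ are bounded. Hence the sets
\[
\hat f^{\,j}(\pi^{-1}V),\qquad (V,r)\text{ a return domain in }T_n^\flat,\quad 0\leq j<r,
\]
partition $\hat\cA$ into at most $K$ towers. Each level projects to a set of diameter at most $\eps_n$.

For each such $(V,r)$, choose a point of $V\cap\cA$ and let $m_V$ be the uniform probability measure on the first $r$ points of its orbit. For every invariant $\mu$, the convex combinations $\sum_Vr\mu(V)m_V$ converge weakly to $\mu$ as $n\to\infty$. Pass to a subsequence along which the measures $m_V$, suitably numbered, converge. Then every invariant measure lies in the convex hull of at most $K$ limit measures. Distinct ergodic measures are linearly independent, so there are at most $K$ of them.

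Fix an ergodic measure $\mu$. The functions $\varphi\circ\pi\circ\hat f^{-i}$, with $\varphi$ continuous and $i\geq0$, are dense in $L^2(\hat\mu)$. The oscillation of such a function on the levels with $j\geq i$ tends to zero uniformly, and the remaining levels have total measure at most $i/h_n$. This proves the bound on the rank.

For partial rigidity, choose a return domain $(V_n,r_n)$ of $T_n$ with $r_n\mu(V_n)\geq1/K$. Since $M(V_n)\leq K$, there is a return domain $(V_n',q_n)$ of $V_n$ with $\mu(V_n')\geq\mu(V_n)/K$. Note that $q_n\geq r_n\to\infty$. The set
\[
Y_n=\bigcup_{j=0}^{r_n-1}\hat f^{\,j}(\pi^{-1}V_n')
\]
satisfies $\hat\mu(Y_n)\geq K^{-2}$ and $\hat\mu(Y_n\triangle\hat fY_n)\leq2/r_n$. Every weak $L^2$ limit of the indicator functions of the sets $Y_n$ is therefore invariant. By ergodicity, it is a constant which is at least $K^{-2}$. Thus, for every Borel set $E$,
\begin{equation}\label{eq:spread}
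\liminf_{n\to\infty}\hat\mu(Y_n\cap\pi^{-1}E)\geq K^{-2}\mu(E).
\end{equation}

If $x\in\pi(Y_n)$, then $x$ and $f^{q_n}(x)$ lie in a common set $f^j(V_n)$ with $j<r_n$, so $|f^{q_n}(x)-x|\leq\eps_n$. For every continuous $\varphi$, invariance of $\mu$ and uniform continuity now give
\[
\limsup_{n\to\infty}\int_{Y_n}|1_E\circ f^{q_n}\circ\pi-1_E\circ\pi|\,d\hat\mu\leq2\|1_E-\varphi\|_{L^1(\mu)}.
\]
The right side can be made arbitrarily small. Together with \eqref{eq:spread}, this yields $\liminf_n\mu(E\cap f^{-q_n}E)\geq K^{-2}\mu(E)$.
\end{proof}

\begin{corollary}\label{cor:nomixing}
No Cantor attractor of a $C^3$ interval map with non-flat critical points carries a mixing invariant probability measure.
\end{corollary}

\begin{proof}
A mixing measure $\mu$ on $\cA$ would be ergodic, and it would have no atoms because $\cA$ has no periodic points. Choose $E$ with $0<\mu(E)<K^{-2}$. Then $\mu(E\cap f^{-q_n}E)\to\mu(E)^2<K^{-2}\mu(E)$, contrary to Theorem~\ref{thm:measures}.
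\end{proof}

\section{A family of unimodal maps with few children and no wild attractor}\label{sec:children}

In this section we turn to the problem of Li and Shen. Our maps have long saddle-node cascades, and after leaving a cascade the critical orbit re-enters it halfway. It is known from the work of Lyubich that such a landing creates large Koebe space \cite{Lyubich97}, and that decay of geometry rules out wild attractors \cite{Lyubich94}. The task is to arrange this at every scale while keeping the number of children bounded for all nice intervals, whether symmetric or not.

Fix $\ell>1$ and consider the family
\begin{equation}\label{eq:family}
f_t:[-1,1]\to[-1,1],\qquad f_t(x)=t(1-|x|^\ell)-1,\qquad 1<t\leq2.
\end{equation}
These maps have negative Schwarzian derivative and a critical point of order $\ell$ at $0$. We usually drop the index $t$. We write $c_s=f^s(0)$ and denote the positive fixed point by $p$. As in \cite{LiShen}, nice intervals are required in this section to contain no fixed point.

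\begin{definition}
A \emph{child} of a nice interval $T\ni0$ is a pullback $(W,s)$ of order one with $0\in W$. We call $s$ a \emph{child time} of $T$.
\end{definition}

\subsection{The construction}

\begin{definition}
A \emph{box} $(T,A,B)$ consists of a nice interval $T$ symmetric about $0$ and two of its return domains, $A\ni0$ and $B$ to the left of $A$. We require that the return map $g:A\to T$ has a maximum at $0$ and that the return map $h:B\to T$ is decreasing.
\end{definition}

In a box, $h$ is a diffeomorphism onto $T$, and $g$ increases on $[\inf A,0]$ with $g(\inf A)=\inf T$. Put $D_0=B$. As long as $g(0)\geq\sup D_i$, let $D_{i+1}$ be the preimage of $D_i$ under $g|_{[\inf A,0]}$. Each $D_{i+1}$ lies between $D_i$ and $0$.

Let $j\geq2$ and $k=2j+1$. Suppose that $D_{k-1}$ is defined and contains $g(0)$. Then $T'=g^{-1}(D_{k-1})$ is a child of $T$, and
\[
F=h\circ g^k:T'\to T
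\]
has a minimum at $0$ and maps $\partial T'$ to $\sup T$. Let $E\subset D_j$ be the preimage of $T'$ under the decreasing diffeomorphism $h\circ g^j:D_j\to T$. If moreover $F(0)\in E$, then we say that the box is \emph{$j$-inducible}. In this case, put $A'=F^{-1}(E)$ and let $B'$ be the left component of $F^{-1}(T')$. The successive visits to $T$ of the points of these intervals are
\begin{equation}\label{eq:routes}
\begin{aligned}
B'&\to D_{k-1}\to\cdots\to D_0\to T',\\
A'&\to D_{k-1}\to\cdots\to D_0\to E\to D_{j-1}\to\cdots\to D_0\to T'.
\end{aligned}
\end{equation}
Hence $(T',A',B')$ is again a box, with $g'=h\circ g^j\circ F$ and $h'=F$. We call it the \emph{induced box}.

To select parameters we use the intermediate value theorem. Say that a point \emph{crosses} an open interval over a compact parameter interval $\Pi$ if both move continuously on $\Pi$, the point lies in the interval for interior parameters, and it is the left endpoint at one end of $\Pi$ and the right endpoint at the other.

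We first construct an initial box. Let $L$ be the interval to the left of $-p$ that $f$ maps onto $(-p,p)$. Since $c_2>0$ for $t$ near $1$ and $c_2=-1$ for $t=2$, the point $c_2$ crosses $L$ over some parameter interval. For interior parameters, $(-p,p)$ has a central return domain $T_0$ of time $3$, on which $f^3$ has a minimum at $0$. Moreover, $f^2$ maps $(-p,\inf T_0)$ decreasingly onto $(-p,p)$. Let $E_{-1}$ be the preimage of $T_0$ under this branch. As $c_3$ crosses $(-p,p)$, it crosses $E_{-1}$ over a compact interval $\Pi_0$ of interior parameters.

For $t$ interior to $\Pi_0$, put $A_0=T_0\cap f^{-3}(E_{-1})$ and let $B_0$ be the left component of $T_0\cap f^{-3}(T_0)$. Then $(T_0,A_0,B_0)$ is a box with $g_0=f^5$ and $h_0=f^3$, and $g_0(0)$ crosses $T_0$ over $\Pi_0$. The interval $B_0$ is defined on all of $\Pi_0$. By compactness there is $\rho\in(0,1/3]$, depending only on $\ell$, such that $|B_0|\geq\rho|T_0|$ on $\Pi_0$.

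\begin{lemma}\label{lem:realize}
For every sequence of integers $j_n\geq2$ there is $t\in\Pi_0$ such that, for all $n\geq0$, the box $(T_n,A_n,B_n)$ is $j_n$-inducible, where $(T_{n+1},A_{n+1},B_{n+1})$ denotes its induced box.
\end{lemma}

\begin{proof}
Suppose that $(T,A,B)$ is a box moving continuously over the interior of $\Pi$, that $B$ moves continuously over $\Pi$, and that $g(0)$ crosses $T$ over $\Pi$. Let $j\geq2$ and $k=2j+1$. Move the parameter from the end at which $g(0)=\inf T$ to the first value $t^*$ at which $g(0)=0$.

Let $\sigma_0$ be the last parameter on the way at which $g(0)=\sup D_0$. From $\sigma_0$ to $t^*$, the interval $D_1$ is defined and moves continuously. We have $g(0)\leq\inf D_1$ at $\sigma_0$ and $g(0)>\sup D_1$ at $t^*$. So there is a last parameter $\sigma_1$ at which $g(0)=\sup D_1$, and $D_2$ is defined from $\sigma_1$ to $t^*$. Continuing in this way, we find an interval in the interior of $\Pi$ over which $g(0)$ crosses $D_{k-1}$.

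Over this interval $F(0)$ crosses $T$, while the closure of $E$ stays in $T$. Hence $F(0)$ crosses $E$ over a compact interval $\Pi'$ of interior parameters. The box is $j$-inducible in the interior of $\Pi'$, and the induced box satisfies our initial assumptions over $\Pi'$. Starting from $\Pi_0$, we obtain compact intervals $\Pi_n$, each in the interior of the previous one. Any parameter in their intersection is as required.
\end{proof}

\begin{lemma}\label{lem:decay}
There is $j_*$, depending only on $\ell$, with the following property. If $j_n\geq j_*$ for all $n$ and $j_n\to\infty$, then $A_n$ and $B_n$ are $\delta_n$-well inside $T_n$, where $\delta_n\to\infty$.
\end{lemma}

\begin{proof}
Consider a $j$-inducible box with $\inf A-\inf T\geq\rho|T|$ and $2j\rho>1$. Put $x_0=\inf T$, and for $0\leq i\leq2j$ define $x_{i+1}\in[\inf A,0]$ by $g(x_{i+1})=x_i$. Then $D_i\subset(x_i,x_{i+1})$. The numbers
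\[
w_i=x_{i+1}-x_i=x_{i+1}-g(x_{i+1}),\qquad0\leq i\leq2j,
\]
have sum at most $|T|/2$, and $w_0>|T|/(2j)$. Hence there are $0<i_1<j<i_2\leq2j$ with $w_{i_1},w_{i_2}\leq|T|/(2j)$.

If $w_j>|T|/(2j)$, then $w_0>w_{i_1}<w_j>w_{i_2}$. The mean value theorem then gives $y_1<y_2<y_3$ in $(\inf A,0)$ with $Dg(y_1)>1$, $Dg(y_2)<1$ and $Dg(y_3)>1$. This contradicts the minimum principle for maps with negative Schwarzian derivative \cite[Section~II.6]{dMvS}. Thus $|D_j|\leq|T|/(2j)$, and $D_j$ is $2j\rho$-well inside $T$.

The map $F$ is the composition of $f$, which is a power map up to affine changes, with a diffeomorphism onto $T$ of negative Schwarzian derivative. By the classical Koebe principle, the conclusion of Lemma~\ref{lem:koebe} holds for $F$ without any smallness assumption, with a function $\Delta$ depending only on $\ell$. Since $A'\subset F^{-1}(D_j)$, the interval $A'$ is $\Delta(2j\rho)$-well inside $T'$.

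Choose $j_*$ such that $2j\rho>1$ and $\Delta(2j\rho)\geq1$ for all $j\geq j_*$. By symmetry we then have $\inf A'-\inf T'\geq|T'|/3\geq\rho|T'|$, so the argument applies inductively to all our boxes. This proves the claim for $A_n$. The claim for $B_n$ follows, since $B'$ is a component of $F^{-1}(T')$ and $T'\subset A$.
\end{proof}

\subsection{Counting children}

Fix $(j_n)$ as in Lemma~\ref{lem:decay} and $t$ as in Lemma~\ref{lem:realize}. Let $\alpha_n$ and $\beta_n$ be the return times of $A_n$ and $B_n$. Thus $\alpha_0=5$ and $\beta_0=3$, and the map $F_n:T_{n+1}\to T_n$ is $f^{\beta_{n+1}}$. We write $E_n$ for the interval $E$ of the $n$-th box.

By \eqref{eq:routes} and induction, $\alpha_n\to\infty$ and every visit of the critical orbit to $T_n$ is in $A_n\cup B_n$. By Lemma~\ref{lem:decay}, $\bigcap_nT_n=\{0\}$. Hence $0$ is non-periodic and returns to each of its neighborhoods with bounded gaps. It follows that $\omega:=\omega(0)$ is a minimal Cantor set.

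Every $c_s\in T_0$ with $s\geq1$ lies in one of the intervals $D_i$ of some box, so it is negative. Every $c_s\notin T_0$ lies in $L$, in $E_{-1}$, or to the right of $p$. Therefore
\begin{equation}\label{eq:oneside}
\omega\cap(0,p)=\emptyset.
\end{equation}

\begin{lemma}\label{lem:four}
Every nice interval $T\ni0$ has at most four children.
\end{lemma}

\begin{proof}
We repeatedly use the following observation.
\begin{itemize}
\item[($*$)] If $s$ is a child time of $T$, $0<m<s$, and $f^m$ is monotone between $0$ and $c_{s-m}$, then $c_m\notin T$.
\end{itemize}
Indeed, otherwise $f^m$ would map the interval between $0$ and $c_{s-m}$ into $T$, and the chain of the child would contain $0$ at time $s-m$.

First let $s$ be a child time of $T_n$. If the previous visit of the critical orbit to $T_n$ is in $A_n$, then $s=\alpha_n$ by ($*$). If it is in $B_n$, then \eqref{eq:routes} shows that $c_{s-\beta_{n+1}}\in T_{n+1}$ or $c_{s-\alpha_{n+1}}\in A_{n+1}$. By ($*$) again, $s=\beta_{n+1}$ or $s=\alpha_{n+1}$. So the child times of $T_n$ belong to $\{\alpha_n,\beta_{n+1},\alpha_{n+1}\}$.

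Now let $T=(u,v)$ be arbitrary. Then $v\leq p$, since $T$ contains no fixed point. Let $n\geq0$ be minimal with $u\leq\inf T_n$. By \eqref{eq:oneside},
\[
\omega\cap T_n\subset\omega\cap T\subset(u,0].
\]
Let $(U,s)$ be a child of $T$, let $s'\geq s$ be minimal with $c_{s'}\in T_n$, and let $(W,s')$ be the pullback of $T_n$ containing $0$. We claim that $W$ is a child of $T_n$.

We begin by showing that $\omega\cap W_s\subset T$. This is clear if $s'=s$. If $s'>s$, then $W_s,\ldots,W_{s'-1}$ are disjoint from $T_n$. Thus $W_s$ lies to the left of $0$ and $f^{s'-s}$ is monotone on it. If some $y\in\omega\cap W_s$ were outside $T$, then $y\leq u<c_s$. The point $f^{s'-s}(u)$ would then lie between two points of $\omega\cap T_n$, and hence in $T$. This is impossible because $T$ is nice.

Next we show by backward induction that $\omega\cap W_i\subset U_i$ for $i\leq s$. Let $i<s$ and $y\in\omega\cap W_i$. The image of the closed interval between $y$ and $c_i$ lies in $W_{i+1}$, and its endpoints are among $f(y)$, $c_{i+1}$ and $c_1$. These endpoints belong to $\omega$, so the image lies in $U_{i+1}$, and therefore $y\in U_i$. Since $0\in\omega$, it follows that $0\notin W_i$ for $0<i<s'$. This proves the claim, and so $s'\in\{\alpha_n,\beta_{n+1},\alpha_{n+1}\}$.

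Suppose that $n\geq1$. If $s<s'$, then $c_s\in T_{n-1}\setminus T_n$, and \eqref{eq:routes} leaves two cases. In the first, the previous visit to $T_{n-1}$ is in $A_{n-1}$. Then $c_s\leq c_{\alpha_{n-1}}<0$, so $c_{\alpha_{n-1}}\in T$, and $s=\alpha_{n-1}$ by ($*$). In the second, $c_s\in E_{n-1}$ and $c_{s-\beta_n}\in A_n$. The visit to $T_n$ preceding the child time $s'$ is then in $A_n$, so $s'=\alpha_n$ and $s=\beta_n$. Hence the child times of $T$ belong to
\[
\{\alpha_{n-1},\beta_n,\alpha_n,\beta_{n+1},\alpha_{n+1}\}.
\]
Since $c_{\beta_{n+1}-\beta_n}\in B_n$, observation ($*$) shows that $\beta_n$ and $\beta_{n+1}$ are not both child times.

Finally, suppose that $n=0$. Discarding the iterates to the right of $p$, we see that the child times of $T$ belong to
\[
\{2,\,3,\,5,\,\beta_1-1,\,\beta_1,\,\alpha_1-1,\,\alpha_1\}.
\]
At the times $2$, $\beta_1-1$ and $\alpha_1-1$ the critical orbit is in $L$, to the left of $c_3$. If $c_3\notin T$, then only $5$, $\beta_1$ and $\alpha_1$ remain. If $c_3\in T$, then ($*$) with $m=3$ excludes $\beta_1$ and $\alpha_1$. In that case either $c_2\notin T$, which excludes $2$, or ($*$) with $m=2$ excludes $\beta_1-1$ and $\alpha_1-1$. At most four times remain in every case.
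\end{proof}

\begin{theorem}\label{thm:children}
For every $\ell>1$ there is a non-renormalizable map in the family \eqref{eq:family} with the following properties:
\begin{enumerate}
\item all periodic points are hyperbolic repelling, and $\omega(0)$ is a minimal Cantor set containing $0$;
\item every nice interval containing $0$ has at most four children;
\item there is no wild attractor.
\end{enumerate}
In particular, the problem of \cite[Section~2.2]{LiShen} has a negative answer for every $N\geq4$.
\end{theorem}

\begin{proof}
Take the map $f$ fixed above. Its critical point is recurrent and non-periodic, and the boundary fixed point has multiplier $t\ell>1$. By Singer's theorem \cite[Section~II.6]{dMvS}, all periodic points are hyperbolic repelling. The endpoints of the intervals $T_n$ are preimages of $p$ and converge to $0$. The critical orbit avoids $p$, so the interior of a periodic interval of period at least two contains no preimage of $p$. Hence $f$ is non-renormalizable. Property (2) is Lemma~\ref{lem:four}.

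Suppose that $f$ has a Cantor attractor $\cA$. It contains the critical point, so $\cA=\omega(0)$. For large $n$, the interval $T_n$ is admissible and $T_n^\flat=A_n\cup B_n$. By Lemma~\ref{lem:decay}, $T_n$ is $2$-free for large $n$, and by Lemma~\ref{lem:koebe}, $d(T_n)\to0$. Since $T_{n+1}$ is a pullback of $T_n$ of order one, Proposition~\ref{prop:comparison} with $N=1$ gives
\[
e(T_n)\leq\frac{d(T_n)}{1-\theta}\,e(T_{n+1}),
\]
where $\theta<1$ does not depend on $n$. Thus $e(T_{n+1})\geq2e(T_n)$ for all large $n$, which contradicts Lemma~\ref{lem:positive}.
\end{proof}

\section{Existence of a topologically mixing wild attractor}\label{sec:topmix}

We now show that Corollary~\ref{cor:nomixing} does not extend to topological mixing. We use kneading maps, for which we refer to \cite{BB}. Let $\nu=\nu_1\nu_2\cdots$ be the itinerary of $c_1$ under a map in the family \eqref{eq:family}. The cutting times $S_k$ and the kneading map $Q$ satisfy $S_0=1$, $S_k=S_{k-1}+S_{Q(k)}$, and
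\begin{equation}\label{eq:cutting}
\nu_{S_{k-1}+1}\cdots\nu_{S_k-1}=\nu_1\cdots\nu_{S_{Q(k)}-1}.
\end{equation}
Every non-decreasing $Q$ with $Q(0)=0$ and $0\leq Q(k)<k$ for $k\geq1$ is realized in \eqref{eq:family}, for each $\ell$. If $Q(k)\to\infty$, then $\omega(0)$ is a minimal Cantor set containing $0$. If $Q(k+1)<k$ for all $k\geq1$, then the map is non-renormalizable. We need two further results.

\begin{theorem}\cite[Theorem~6.1]{Bruin}\label{thm:bruin}
For every $N$ there is $\ell_0$ with the following property. Let $f$ be a non-renormalizable $S$-unimodal map of critical order $\ell\geq\ell_0$. If $k-Q(k)\leq N$ and $Q(k+1)>Q^2(k)+1$ for all large $k$, then the $\omega$-limit set of the critical point is a wild attractor.
\end{theorem}

\begin{theorem}\cite{KSaSo}\label{thm:ksaso}
Let $\sigma$ be a primitive substitution on $\{\la,\lb\}$ whose matrix has both eigenvalues of modulus greater than one. If the lengths of $\sigma^n(\la)$ and $\sigma^n(\lb)$ are coprime for all $n\geq1$, then the subshift of $\sigma$ is topologically mixing.
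\end{theorem}

\begin{example}\label{ex:mixing}
Let $Q(k)=\max\{0,\,3\lceil k/3\rceil-6\}$, and put $q_n=S_{3n}$. Then $q_0=1$, $q_1=4$, and $q_{n+1}=q_n+3q_{n-1}$ for $n\geq1$. Consider also the substitution
\[
\sigma(\la)=\la\lb\lb\lb,\qquad\sigma(\lb)=\la,
\]
with fixed point $u=u_1u_2\cdots$. For $m\geq1$, the words $\sigma^m(\la)$ and $\sigma^m(\lb)$ have lengths $q_m$ and $q_{m-1}$. Let $\cE_m$ be the set of lengths of the words $\sigma^m(u_1\cdots u_i)$, $i\geq0$.
\end{example}

\begin{lemma}\label{lem:differences}
Let $m\geq1$. If $e\in\cE_m$, then $\nu_{e+1}\nu_{e+2}\cdots$ begins with $\nu_1\cdots\nu_{q_{m-1}-1}$. Moreover, every sufficiently large integer is a difference of two elements of $\cE_m$.
\end{lemma}

\begin{proof}
Write $P_n=\nu_1\cdots\nu_{q_n-1}$, and let $*$ denote an unspecified symbol. By \eqref{eq:cutting},
\[
P_{n+1}*=(P_n*)(P_{n-1}*)(P_{n-1}*)(P_{n-1}*),\qquad n\geq1.
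\]
The words $\sigma^n(\la)$ satisfy the same recursion. By induction, $\nu$ is obtained from $u$ by replacing each $\la$ with a word $P_m*$ and each $\lb$ with a word $P_{m-1}*$. This gives the first claim.

The eigenvalues of the matrix of $\sigma$ are $(1\pm\sqrt{13})/2$. Since $q_n\equiv1\pmod3$, the recursion gives $\gcd(q_n,q_{n-1})=1$ for all $n\geq1$. Hence Theorem~\ref{thm:ksaso} applies.

Observe that $e\in\cE_1$ if and only if $u_{e+1}=\la$. Likewise, $e\in\cE_{m+1}$ if and only if $e\in\cE_m$ and the next element of $\cE_m$ is $e+q_m$. By induction, whether $e\in\cE_m$ is determined by a fixed number of letters of $u$ following position $e$. Since $0\in\cE_m$, there is a prefix $w$ of $u$ such that $e\in\cE_m$ whenever $u_{e+1}u_{e+2}\cdots$ begins with $w$. By topological mixing, $u$ contains two occurrences of $w$ at every sufficiently large distance.
\end{proof}

\begin{theorem}\label{thm:topmix}
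For every sufficiently large $\ell$, a map in the family \eqref{eq:family} with the kneading map of Example~\ref{ex:mixing} has a wild attractor on which it is topologically mixing. If $\ell$ is an even integer, then this map is a polynomial.
\end{theorem}

\begin{proof}
The map $Q$ is non-decreasing, and $Q(k+1)<k$ for $k\geq1$. For large $k$ we have $k-Q(k)\leq6$ and $Q(k+1)\geq Q(k)=Q^2(k)+6$. By Theorem~\ref{thm:bruin}, $\cA=\omega(0)$ is a wild attractor when $\ell$ is large.

Let $G$ and $H$ be non-empty open subsets of $\cA$. The orbit of $c_1$ is dense in $\cA$. Hence there are $i,j\geq0$ and a neighborhood $U$ of $c_1$ in $\cA$ with $f^i(U)\subset G$ and $f^j(U)\subset H$. Since $f$ has no wandering intervals or periodic attractors, there is $m$ such that $U$ contains every point of $\cA$ whose itinerary begins with $\nu_1\cdots\nu_{q_{m-1}-1}$.

By Lemma~\ref{lem:differences}, for every large $n$ there is $e$ such that $c_{e+1}$ and $c_{e+n+1}$ both lie in $U$. Therefore $f^{n+j-i}(G)$ meets $H$ for every large $n$.
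\end{proof}

\section{Open questions}

The first question concerns what remains of the problem of Li and Shen. Theorem~\ref{thm:children} uses four children, and it relies on central cascades of unbounded length.

\begin{question}
For non-renormalizable maps with recurrent critical point, does the problem of Li and Shen have a positive answer when $N=2$ or $N=3$? Does it have a positive answer for every $N$ if the lengths of the central cascades are also bounded by $N$?
\end{question}

The second question concerns complexity. Subshifts whose complexity is linear along a subsequence are partially rigid \cite{Creutz}, so such a bound would strengthen Theorem~\ref{thm:measures}. Theorem~\ref{thm:bounded} does not give it directly, because it counts towers without comparing their heights.

\begin{question}
Let $\mathcal U$ be an open cover of a Cantor attractor, and let $p(\mathcal U,n)$ be the least size of a subcover of $\bigvee_{i<n}f^{-i}\mathcal U$. Is $\liminf_n p(\mathcal U,n)/n$ always finite?
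\end{question}

The last question concerns the number of ergodic measures. The constant $K$ in Theorem~\ref{thm:measures} comes from distortion estimates and is unlikely to be optimal.

\begin{question}
Is the number of ergodic measures on a Cantor attractor at most the number of critical points that it contains?
\end{question}

\end{document}
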